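\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\newcommand{\mpl}{M_{\rm P}}
\newcommand{\Mmax}{M_{\rm max}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MeV}{\,\mathrm{MeV}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\dd}{\mathrm{d}}

\title{Mass limits for heavy neutron stars from light scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
Light scalars that lower the nucleon mass can produce a new ground state of nuclear matter and, with it, very heavy neutron stars.
Existing predictions rest on a free Fermi gas or on numerical solutions of particular models.
We bound the maximal mass from both sides for interacting matter, any number of scalars, arbitrary non-derivative couplings and any non-negative potential.
When scalar gradients are negligible, $1.38\,\cM\le\Mmax\le4.56\,\cM$, where $\cM$ is the largest value of $\mpl^3\,p^{3/2}/(\eps+3p)^2$ along the equation of state, and both constants are optimal.
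The upper bound survives in the full coupled system at arbitrary gradient. It is unchanged if $p\le\eps/3$, and weaker by a factor below $3/2$ for any causal matter.
We also show that $\Mmax$ scales as $\mpl^3/\mu_0^2$, where $\mu_0$ is the ground-state energy per baryon.
For a free Fermi gas, no scalar sector supports more than $1.23\,M_\odot\,(m_N/\mu_0)^2$.
For conformally coupled scalars with negligible gradients, every nuclear equation of state whose pressure stays below that of three free quark flavors gives at least $0.55\,M_\odot\,(m_N/\mu_0)^2$.}

\begin{document}
\maketitle

\section{Introduction}
\label{sec:intro}

Compact stars are sensitive probes of light scalar fields.
A scalar that is undetectable in the laboratory can be displaced by a large and dense body, as in spontaneous scalarization \cite{Damour:1993,Doneva:2024} and in the sourcing of light QCD axions \cite{Hook:2018}.
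The displaced field changes the matter that sources it, and can even make a new phase more tightly bound than ordinary nuclei \cite{Gao:2022,Balkin:WD}.

Balkin, Serra, Springmann, Stelzl and Weiler \cite{Balkin:2023} showed that such a new ground state (NGS) is generic, and that it allows neutron stars (NSs) far above the usual causal limit of about $3M_\odot$ \cite{Rhoades:1974}.
This is relevant to compact objects in the lower mass gap, such as the $2.6M_\odot$ component of GW190814 \cite{GW190814}.
They modelled matter as a free Fermi gas with a field-dependent mass $m_*(\phi)$ and a scalar potential $V(\phi)$.
Neglecting scalar gradients, they found
\begin{equation}
\Mmax\approx0.7M_\odot\left(\frac{m_N}{m_*}\right)^2
\qquad\text{or}\qquad
\Mmax\approx1.1M_\odot\left(\frac{(0.2\GeV)^4}{V}\right)^{1/2},
\label{eq:old}
\end{equation}
for negligible $V$ or negligible $m_*$ inside the star, respectively.
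Intermediate cases and finite gradients were treated numerically, and the extension to realistic equations of state (EOSs) was left open.

Several related models have been solved numerically.
Morisaki and Suyama \cite{Morisaki:2017} had already found masses above the causal limit for one conformal coupling function and selected nuclear EOSs.
Interacting matter has been studied for light QCD axions \cite{Kumamoto:2024,GomezBanon:2024}.
Fermion soliton stars realize the same mechanism with Yukawa couplings \cite{Lee:1987,DelGrosso:2023,DelGrosso:2024}, and the anisotropic stress of a scalar shell can reshape the mass--radius curve \cite{Kuan:2026}.
Each of these computations fixes the scalar sector and the EOS.

Model-independent results constrain the compactness \cite{Buchdahl:1959,Bondi:1964,Andreasson:2008} or the pressure profile \cite{Martin:2003,Simmonds:2026}.
The causal mass limit depends on a matching density \cite{Rhoades:1974,Blaschke:2026}, below which matter is assumed to be known, and this assumption fails in the NGS.
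Cai, Li and Zhang \cite{Cai:2023} obtained an accurate approximate scaling of $\Mmax$ with the central pressure and energy density of the heaviest star, which must first be located.

In this work we replace Eq.~\eqref{eq:old} by inequalities that hold for general scalar sectors and interacting matter.
The main new ingredient is a quantity that compares each radius of a relativistic, scalarized star with a Newtonian $n=3$ polytrope.
It extends the Chandrasekhar limit to the full Einstein--scalar--matter system.
The construction builds on two classical Newtonian ideas: the monotonicity of $p+GM(r)^2/8\pi r^4$, and the reduction of the Lane--Emden equation to first order by scaling \cite{Chandrasekhar:1939}.

Sec.~\ref{sec:general} defines the system and states the general bounds.
Sec.~\ref{sec:cases} applies them to the free Fermi gas and to conformally coupled nuclear matter, and we conclude in Sec.~\ref{sec:conc}.
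The upper bound is derived in App.~\ref{app:upper} and the lower bounds in App.~\ref{app:lower}. App.~\ref{app:fermi} contains the maximization needed for the Fermi gas.

\subsection{What sets the maximal mass}

Matter at pressure $p$ gravitates with the active density $\eps+3p$.
A ball of this matter supports itself up to a radius $R\sim\mpl\sqrt p/(\eps+3p)$, and then has mass $M\sim(\eps+3p)R^3$.
This suggests the scale
\begin{equation}
\cM\equiv\mpl^3\,\sup_{p>0}\frac{p^{3/2}}{(\eps+3p)^2}\,,
\qquad \mpl=G^{-1/2}\,,
\label{eq:calM}
\end{equation}
which can be computed without solving any stellar structure equation.

The estimate ignores relativistic corrections, phase transitions and the gradient energy of the scalar.
The last of these is the most serious omission.
A scalar force can be much stronger than gravity, and scalar stress can transmit pressure across regions that contain no matter.
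We will prove that none of these effects can raise the mass above a fixed multiple of $\cM$.

\section{Scalarized interacting matter}
\label{sec:general}

We consider cold matter coupled non-derivatively to any number of scalars $\phi$, in the Einstein frame.
The scalars have a positive kinetic term and a potential $V(\phi)\ge0$ that vanishes in our vacuum.
Matter has baryon density $\rho$, chemical potential $\mu$, and an energy density $\eps_\psi(\rho,\phi)\ge0$ that is convex in $\rho$ and vanishes at $\rho=0$.
Its pressure is $p_\psi(\mu,\phi)=\max_\rho(\mu\rho-\eps_\psi)$.
The dependence on $\phi$ is arbitrary, so the scalars may change nuclear forces as well as masses.

Including the potential, we define
\begin{equation}
\eps=\eps_\psi+V\,,\qquad p=p_\psi-V\,,\qquad \eps+p=\mu\rho\,.
\end{equation}
We assume $p_\psi\le\sigma\eps_\psi$, with $\sigma=1$ for general causal matter and $\sigma=1/3$ for matter such as a free Fermi gas.
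Since $V\ge0$,
\begin{equation}
\eps\ge0\,,\qquad \eps+p\ge0\,,\qquad p\le\sigma\eps\,.
\label{eq:conditions}
\end{equation}
The pressure $p$ may be negative.

By a star we mean a static, spherically symmetric and asymptotically flat solution with a regular center and no horizon.
Its mass $M$ is the ADM mass, which includes the energy of any scalar halo.
If $K(r)\ge0$ is the gradient energy density of the scalars, the total energy density and the radial and tangential pressures are
\begin{equation}
\eps_{\rm tot}=\eps+K\,,\qquad p_r=p+K\,,\qquad p_t=p-K\,.
\label{eq:stress}
\end{equation}

The energy per baryon of the bulk ground state is
\begin{equation}
\mu_0\equiv\inf_{\rho,\phi}\frac{\eps(\rho,\phi)}{\rho}\,,
\label{eq:mu0}
\end{equation}
which we take to be positive.
Equivalently, $p(\mu,\phi)\le0$ for all $\phi$ if and only if $\mu\le\mu_0$.
A NGS exists when $\mu_0$ lies below the energy per baryon of ordinary matter, and $\mu_0$ is then the $\mu^{\rm NGS}$ of Ref.~\cite{Balkin:2023}.

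\subsection{Maximal mass: the negligible gradient limit}
\label{sec:negligible}

When the in-medium wavelength of the scalars is short compared with the star, we set $K=0$ and let the fields follow the preferred phase \cite{Balkin:2023},
\begin{equation}
p(\mu)=\sup_\phi\,p(\mu,\phi)\,.
\end{equation}
This function is convex, so $\eps(p)$ is non-decreasing, with jumps at first-order transitions.
Stars then solve the Tolman--Oppenheimer--Volkoff (TOV) equations.
We assume that every central pressure gives a finite radius, which is automatic if the surface density is non-zero.
We denote by $\Mmax$ the supremum of the mass along this sequence.

With the supremum in Eq.~\eqref{eq:calM} taken along the EOS, our first result is
\begin{equation}
\boxed{\;c_-\,\cM\;\le\;\Mmax\;\le\;c_+\,\cM\;}
\qquad
c_-=\sqrt{\frac6\pi}\simeq1.382\,,\quad
c_+=\frac{4\omega_3}{\sqrt\pi}\simeq4.555\,.
\label{eq:main}
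\end{equation}
Here $\omega_3\simeq2.01824$ is the mass coefficient of the $n=3$ Lane--Emden solution \cite{Chandrasekhar:1939}.
Neither constant can be improved within the class of causal EOSs, see App.~\ref{app:optimal}.
The upper one is approached by a dilute $n=3$ polytrope. The lower one is approached by almost incompressible matter that ends in a very strong phase transition.

Table~\ref{tab:check} compares Eq.~\eqref{eq:main} with known maximal masses.
The first two rows are the two limits in Eq.~\eqref{eq:old}.

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\hline
EOS & $\cM/\mpl^3$ & $\Mmax/\mpl^3$ & $\Mmax/\cM$\\
\hline
Free Fermi gas & $0.119/m_*^2$ & $0.384/m_*^2$ & $3.2$\\
$\eps=3p+4V$ & $0.01105/\sqrt V$ & $0.0258/\sqrt V$ & $2.3$\\
$\eps=p+\eps_s$ & $0.0406/\sqrt{\eps_s}$ & $0.0851/\sqrt{\eps_s}$ & $2.1$\\
\hline
\end{tabular}
\caption{The scale $\cM$, attained at $\mu\simeq1.25\,m_*$, $p=2V$ and $p=3\eps_s/4$, respectively. The maximal masses are the standard literature values \cite{Oppenheimer:1939,Witten:1984,Lattimer:2012}.}
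\label{tab:check}
\end{table}

\subsection{Finite gradient effects}
\label{sec:gradient}

At finite gradient there is no EOS relating $\eps_{\rm tot}$ to $p_r$.
The stress is anisotropic, the density need not decrease outwards, and the fields can occupy states that are disfavored in bulk.
Nevertheless, every star satisfies
\begin{equation}
\boxed{\;M\le\Gamma\,c_+\,\cM\;}
\qquad
\Gamma=
\begin{cases}
1 & \text{for }\sigma=1/3\,,\\[2pt]
(41/23)^{2/3}<3/2 & \text{for }\sigma=1\,.
\end{cases}
\label{eq:gradient}
\end{equation}
The supremum defining $\cM$ now runs over the local states $(\rho,\phi)$ with $p>0$ that occur in the star.
It can always be enlarged to all such states of the theory, which gives a bound that requires no knowledge of the solution.

The derivation uses only the Einstein equations and Eqs.~\eqref{eq:conditions} and \eqref{eq:stress}.
The bound therefore holds for any scalar mass and decay constant, and for thin walls, thick walls, shells and long-range halos alike.
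It also covers excited and unstable configurations.

The idea is to build, at each radius, two combinations of the metric functions that reduce to $M(r)$ and $M(r)^2+8\pi\mpl^2r^4p_r$ in the Newtonian limit.
Exactly one $n=3$ polytrope passes through these two values.
The mass of this polytrope starts below $\Gamma c_+\cM$ at the center, and it cannot grow whenever it exceeds that value.
At large radius it bounds $M$ from above.

We do not expect an analogous lower bound, since a scalar whose wavelength far exceeds the stellar radius is not sourced \cite{Balkin:2023}.
All our lower bounds refer to the negligible gradient limit.

\subsection{The role of the new ground state}
\label{sec:ngs}

Two dimensionless numbers characterize the matter sector,
\begin{equation}
\kappa_\mu\equiv\sup_{\mu,\phi}\frac{p_\psi}{\mu^4}\,,\qquad
\kappa_\rho\equiv\sup_{\rho,\phi}\frac{p_\psi}{\rho^{4/3}}\,.
\label{eq:kappas}
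\end{equation}
They do not involve $V$, and they are unchanged by a field-dependent rescaling of all the mass scales of matter.
In terms of them,
\begin{equation}
\boxed{\;\frac{c_0}{\sqrt{\kappa_\mu}}\,\frac{\mpl^3}{\mu_0^2}\;\le\;\Mmax\;\le\;c_+\,\kappa_\rho^{3/2}\,\frac{\mpl^3}{\mu_0^2}\;}
\qquad
c_0=\frac{4}{9e^2}\frac{(2/3)^{3/2}}{\sqrt{4\pi}}\simeq0.00924\,.
\label{eq:law}
\end{equation}
The right-hand side, multiplied by $\Gamma$, also bounds every star at finite gradient.

The upper bound follows from Eqs.~\eqref{eq:main} and \eqref{eq:gradient}.
Indeed, a state with $p>0$ has $\mu>\mu_0$, $\eps+3p\ge\mu_0\rho$ and $p\le\kappa_\rho\rho^{4/3}$, so $\cM\le\kappa_\rho^{3/2}\mpl^3/\mu_0^2$.
The result is the Chandrasekhar mass with the nucleon mass replaced by $\mu_0$.
The lower bound is derived in App.~\ref{app:redshift}, and is already satisfied by the star with central chemical potential $e^{2/3}\mu_0$.

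The $\mu_0^{-2}$ scaling is familiar from the bag model \cite{Witten:1984}, where it follows from dimensional analysis.
Both formulas in Eq.~\eqref{eq:old} are examples of it, with $\mu_0=m_*$ and $\mu_0^4=12\pi^2V$, respectively.
Eq.~\eqref{eq:law} shows that it persists however many scales and phases the theory has.
At fixed $\kappa_\mu$ and $\kappa_\rho$, parametrically heavy stars require a deeply bound NGS, and for negligible gradients such a NGS guarantees them.

\section{Case studies}
\label{sec:cases}

For numerical values we use $m_N=939\MeV$, so that $\mpl^3/m_N^2\simeq1.85M_\odot$.

\subsection{Free Fermi gas}
\label{sec:fermi}

We begin with the setting of Ref.~\cite{Balkin:2023}, but leave $m_*(\phi)$ and $V(\phi)\ge0$ completely arbitrary.
Here $\sigma=1/3$ and $\kappa_\mu=1/12\pi^2$.
In App.~\ref{app:fermi} we maximize Eq.~\eqref{eq:calM} over all local states and obtain $\cM<0.1452\,\mpl^3/\mu_0^2$.
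Hence, at any gradient,
\begin{equation}
M<0.662\,\frac{\mpl^3}{\mu_0^2}<1.23M_\odot\left(\frac{m_N}{\mu_0}\right)^2 .
\label{eq:fermi}
\end{equation}
For negligible gradients, Eq.~\eqref{eq:law} also gives $\Mmax>0.18M_\odot(m_N/\mu_0)^2$.

The coefficient in Eq.~\eqref{eq:fermi} is less than twice the one attained in the first limit of Eq.~\eqref{eq:old}.
No choice of potential, number of fields or decay constant can therefore improve on that limit by a factor of two at fixed $\mu_0$.
Without a NGS we have $\mu_0=m_N$, and all stars are lighter than $1.23M_\odot$.
A free-gas star of $2.6M_\odot$ requires $\mu_0<0.69\,m_N$, that is, a binding energy above $290\MeV$ per baryon.

As an example, take $m_*=m_N(1-\theta^2)$ and $V=V_\infty\theta^2$, with $\theta=\phi/M_\phi$.
A state with $p>0$ has $|m_*|<\mu$, hence $\theta^2>1-\mu/m_N$, and it also has $V<\mu^4/12\pi^2$.
It follows that $\mu_0^4\ge12\pi^2V_\infty(1-\mu_0/m_N)$, and so
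\begin{equation}
M<\frac{2.5M_\odot}{\sqrt{1-\mu_0/m_N}}\left(\frac{(0.2\GeV)^4}{V_\infty}\right)^{1/2}.
\end{equation}
This remains valid for $M_\phi\sim\mpl$, where the negligible gradient approximation behind Eq.~\eqref{eq:old} breaks down.

\subsection{Conformally coupled nuclear matter}
\label{sec:conformal}

We now let fully interacting matter couple to the metric $A^2(\phi)g_{\mu\nu}$, with $A=1$ in our vacuum.
If tildes denote the ordinary nuclear EOS, then
\begin{equation}
p_\psi(\mu,\phi)=A^4\,\tilde p(\mu/A)\,,\qquad
\eps_\psi(\rho,\phi)=A^4\,\tilde\eps(\rho/A^3)\,,
\end{equation}
and the nucleon mass is $m_*=A\,m_N$.
The factor $A$ cancels in Eq.~\eqref{eq:kappas}, so $\kappa_\mu$ and $\kappa_\rho$ are properties of ordinary matter alone.
Both are finite for an EOS with the usual dilute limit that approaches a conformal gas at high density, as QCD does.
Thus $\Mmax\mu_0^2$ lies between two constants that are independent of $A(\phi)$ and $V(\phi)$.

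The upper constant can be tightened.
The inequality $p(\mu_0,\phi)\le0$ means $V\ge A^4\tilde p(\mu_0/A)$.
The ratio $p^{3/2}/(\mu\rho+2p)^2$ increases with $p$ for $p<3\mu\rho/2$, so we may replace $V$ by this smallest value.
Writing $\tilde\mu=\mu/A$ and $\tilde\mu_0=\mu_0/A$, we find at any gradient
\begin{equation}
M\le\Gamma c_+\hat\kappa\,\frac{\mpl^3}{\mu_0^2}\,,\qquad
\hat\kappa\equiv\sup_{\tilde\mu>\tilde\mu_0}
\frac{\tilde\mu_0^2\,\Delta^{3/2}}{\left[\tilde\mu\,\tilde\rho(\tilde\mu)+2\Delta\right]^2}\le\kappa_\rho^{3/2}\,,
\label{eq:conformalupper}
\end{equation}
where $\Delta=\tilde p(\tilde\mu)-\tilde p(\tilde\mu_0)>0$.
A single number, which can be read off a tabulated EOS, thus bounds all conformally coupled models.

To make the lower bound explicit, suppose that the pressure of ordinary matter never exceeds that of three massless free quark flavors, $\tilde p\le\tilde\mu^4/108\pi^2$.
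This is an assumption about QCD, but it places no restriction on phase transitions or on how soft the EOS may be.
Eq.~\eqref{eq:law} then gives
\begin{equation}
\Mmax>0.55M_\odot\left(\frac{m_N}{\mu_0}\right)^2 .
\label{eq:qcd}
\end{equation}
Every such EOS therefore yields stars above $3M_\odot$ once $\mu_0\le400\MeV$.

\subsubsection{Bounded couplings}

Suppose that $A$ has a minimum $A_\infty$, at which $V=V_\infty$.
In Eq.~\eqref{eq:mu0} we use as a trial state ordinary matter at the saturation density $\tilde\rho_s=0.16\,\mathrm{fm}^{-3}$, whose energy per baryon $\tilde e_s$ is below $960\MeV$. This gives
\begin{equation}
\mu_0\le A_\infty\tilde e_s+\frac{V_\infty}{A_\infty^3\tilde\rho_s}\,.
\end{equation}
For instance, $A_\infty=1/3$ and $V_\infty\le(40\MeV)^4$ imply $\mu_0<377\MeV$, and Eq.~\eqref{eq:qcd} gives $\Mmax>3.4M_\odot$.
The only input above saturation density is the free-quark bound on the pressure.

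\subsubsection{Unbounded couplings}

Suppose instead that $A$ takes every value in $(0,1]$ at points where $V\le V_\infty$, as for linear and quadratic couplings.
Let $\tilde\mu_{\rm th}\ge\mu_0$ be the threshold chemical potential of ordinary matter.
For any $\tilde\mu>\tilde\mu_{\rm th}$ we can choose $\phi$ such that $A=\mu_0/\tilde\mu$. Then
\begin{equation}
0\ge p(\mu_0,\phi)\ge\mu_0^4\,\frac{\tilde p(\tilde\mu)}{\tilde\mu^4}-V_\infty\,.
\end{equation}
Taking the supremum over $\tilde\mu$ gives $\kappa_\mu\mu_0^4\le V_\infty$.
The nuclear physics now cancels from the lower bound in Eq.~\eqref{eq:law}:
\begin{equation}
\Mmax\ge c_0\,\frac{\mpl^3}{\sqrt{V_\infty}}>0.37M_\odot\left(\frac{(0.2\GeV)^4}{V_\infty}\right)^{1/2}.
\label{eq:unbounded}
\end{equation}
Within a factor of three, the second formula in Eq.~\eqref{eq:old} is thus a lower bound for every nuclear EOS with finite $\kappa_\mu$.
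The free-quark assumption is not needed here.

The same scaling holds from above.
Assume $V\ge V_\infty/2$ wherever $A\le1/2$, as in the quadratic model of Sec.~\ref{sec:fermi}.
A state with $p>0$ has $A<\mu/\tilde\mu_{\rm th}$ and $V<\kappa_\mu\mu^4$.
For $V_\infty<\kappa_\mu\tilde\mu_{\rm th}^4/8$ this forces $\mu_0^4\ge V_\infty/2\kappa_\mu$.
Eq.~\eqref{eq:conformalupper} then gives $M\le\Gamma c_+\hat\kappa\,\mpl^3\sqrt{2\kappa_\mu/V_\infty}$ at any gradient.

\section{Conclusions}
\label{sec:conc}

We have bounded the maximal mass of scalarized NSs without specifying the nuclear interactions or the scalar model.
For negligible gradients it is fixed, with optimal constants, by the single scale $\cM$.
The upper bound extends to the full coupled system, and the ground-state energy per baryon controls the mass from both sides.
The heavy stars of Ref.~\cite{Balkin:2023} therefore persist in interacting matter, and scalar gradients cannot enhance their masses parametrically.

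Our results concern cold, static and spherical equilibria with $V\ge0$.
The lower bounds assume negligible gradients. They refer to the largest mass on the equilibrium sequence, and we have not analyzed dynamical stability or formation.
We also make no claim of optimality for $c_0$, for the coefficient in Eq.~\eqref{eq:fermi}, or for $\Gamma$ when $\sigma=1$.
It would be useful to sharpen these constants and to include rotation.

\appendix

\section{Upper bound at arbitrary gradient}
\label{app:upper}

In the appendices we set $\mpl=1$. The metric is
\begin{equation}
\dd s^2=N^2\dd t^2-\frac{\dd r^2}{\beta^2}-r^2\dd\Omega^2\,,\qquad \beta^2=1-\frac{2M(r)}{r}\,.
\end{equation}
A dot denotes $r\beta\,\dd/\dd r$ and a hat denotes multiplication by $4\pi r^2$.
We define
\begin{equation}
\alpha=\dot N/N\,,\qquad S=\alpha+\beta\,,\qquad T=\eps+3p\,,
\end{equation}
so that $\dot r=\beta r$ and $(rN)^{\displaystyle\cdot}=S\,rN$.

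With the stress tensor \eqref{eq:stress}, the Einstein equations are $\dd M(r)/\dd r=\hat\eps_{\rm tot}$, the constraint $\alpha\beta=M(r)/r+\hat p_r$, and $\nabla^2N=4\pi N(\eps_{\rm tot}+p_r+2p_t)$.
They can be written as
\begin{subequations}
\begin{align}
S^2-1&=\alpha^2+2\hat p_r\,,\label{eq:constraint}\\
\dot\alpha&=-\alpha S+\hat T\,,\label{eq:alpha}\\
\dot S&=1-S^2+4\hat p\,.\label{eq:S}
\end{align}
\end{subequations}
The gradient energy has cancelled from the last two equations.
Together the three imply
\begin{equation}
\dot p_r=-\alpha(\eps+p+2K)-4\beta K\,.
\label{eq:pr}
\end{equation}

We allow density jumps, so $\alpha$ and $S$ are locally Lipschitz and the equations hold almost everywhere.
At the center $K\to0$, and $\eps$ and $p$ have finite limits $\eps_c$ and $p_c$.
At infinity $N\to1$, $M(r)\to M>0$ and $r^3p_r\to0$.
Since $\eps_{\rm tot}\ge0$, we have $M(r)\ge0$ and $0<\beta\le1$.

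\subsection{Three inequalities}

\subsubsection*{Gravity is attractive}

We first show that $\alpha>0$ and $p_r\ge0$ for all $r>0$.
At large $r$ we have $\alpha>0$. Let $(r_0,\infty)$ be the largest interval on which this holds.
On it, Eq.~\eqref{eq:pr} shows that $p_r$ is non-increasing, and hence non-negative.

Suppose $r_0>0$. Then $\alpha(r_0)=0$, so $M(r_0)=p_r(r_0)=0$, and $p_r$ vanishes for all $r>r_0$.
Eq.~\eqref{eq:pr} forces $K=\eps+p=0$ there, hence $p=\eps=0$ and $M=0$, a contradiction.
The same argument shows that $p_c>0$.
By Eq.~\eqref{eq:constraint}, $S>1$ for $r>0$.

\subsubsection*{A lower bound on $\alpha$}

Let $\lambda=3\sigma/(1+3\sigma)$, which equals $1/2$ for $\sigma=1/3$ and $3/4$ for $\sigma=1$. We claim that
\begin{equation}
S\le1+\lambda\alpha\,.
\label{eq:Salpha}
\end{equation}
Put $s=S-1$ and $D=\lambda\alpha-s$.
The condition $p\le\sigma\eps$ gives $\lambda\hat T\ge3\hat p$, and $K\ge0$ gives $2\hat p\le S^2-1-\alpha^2$. Therefore
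\begin{equation}
\dot D\ge-\lambda\alpha S+S^2-1-\hat p
\ge-\lambda\alpha S+\tfrac12\left(S^2-1+\alpha^2\right)
=-SD+\tfrac12\left(\alpha^2-s^2\right).
\end{equation}
The last bracket is non-negative because $\alpha-s=1-\beta\ge0$.
Thus $rND$ is non-decreasing. It vanishes at the center, so $D\ge0$.

\subsubsection*{An upper bound on $S$}

For either value of $\sigma$, Eq.~\eqref{eq:Salpha} implies $\alpha\ge4s/3$.
Eqs.~\eqref{eq:constraint} and \eqref{eq:S} then give
\begin{equation}
\dot S\le S^2-1-2\alpha^2\le s\left(2-\tfrac{23}{9}s\right).
\end{equation}
Since $s=0$ at the center, it never exceeds $18/23$, that is,
\begin{equation}
S\le41/23\,.
\label{eq:Smax}
\end{equation}

\subsection{The comparison polytrope}

Consider the Newtonian polytrope $p=\eps^{4/3}$, whose total mass is $c_+$ \cite{Chandrasekhar:1939}.
Let $z$ be its enclosed mass and $F=z^2+8\pi r^4p$.
Hydrostatic equilibrium gives $\dd F/\dd r=32\pi r^3p$, and hence
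\begin{equation}
F'(z)=8\left(\frac{F-z^2}{8\pi}\right)^{1/4},\qquad F(0)=0\,,\qquad F(c_+)=c_+^2\,,
\label{eq:F}
\end{equation}
with $F>z^2$ for $0<z<c_+$ and $F\simeq(6z)^{4/3}/(8\pi)^{1/3}$ at small $z$.

We need the property
\begin{equation}
0\le zF'\le\tfrac43F\,.
\label{eq:Fprop}
\end{equation}
To see it, write $(F^{3/4})'=6(8\pi)^{-1/4}(1-z^2/F)^{1/4}$.
As long as $zF'<2F$, which is true at small $z$, the ratio $z^2/F$ increases and $F^{3/4}$ is concave.
Concavity implies $zF'\le4F/3$.
Thus $zF'/F$ never reaches $2$, and Eq.~\eqref{eq:Fprop} holds on the whole interval.

In particular, $F/z^2$ decreases strictly from infinity to one.
Any pair $(x,y)$ with $x>0$ and $y\ge x^2$ therefore determines a unique $\cM_3>0$ through
\begin{equation}
y=\cM_3^2\,F(x/\cM_3)\,,\qquad x\le c_+\cM_3\,.
\label{eq:M3}
\end{equation}
This is the curve traced by a polytrope of mass $c_+\cM_3$. Its slope at $(x,y)$ is
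\begin{equation}
\chi\equiv\cM_3F'(x/\cM_3)=8\sqrt{\cM_3}\left(\frac{y-x^2}{8\pi}\right)^{1/4}.
\label{eq:chi}
\end{equation}
By Eq.~\eqref{eq:Fprop}, $0\le x\chi\le4y/3$, and $B\equiv2y-x\chi$ satisfies $2y/3\le B\le2y$.
Since $B>0$, $\cM_3$ is a continuously differentiable function of $(x,y)$.

\subsection{Monotonicity}

Let $g(r)>0$ be a weight that tends to one at the center and at infinity, to be chosen below. Define
\begin{equation}
x=g\,r\alpha\,,\qquad y=g^2r^2(S^2-1)\,,\qquad \delta=\alpha-\dot g/g\,.
\end{equation}
The Einstein equations give
\begin{equation}
y-x^2=8\pi g^2r^4p_r\ge0\,,\qquad
\dot x=gr\hat T-\delta x\,,\qquad
\dot y=8Sg^2r^2\hat p-2\delta y\,.
\label{eq:xy}
\end{equation}
Eq.~\eqref{eq:M3} thus defines a locally Lipschitz function $\cM_3(r)$.
Differentiating it, we obtain
\begin{equation}
B\,\frac{\dot\cM_3}{\cM_3}=\dot y-\chi\dot x=8Sg^2r^2\hat p-\chi\,gr\hat T-\delta B\,.
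\label{eq:master}
\end{equation}

Near the center, $x\simeq\frac{4\pi}{3}r^3T_c$ and $y\simeq8\pi r^4p_c$, with $T_c=\eps_c+3p_c$.
The small-$z$ form of $F$ then gives $\cM_3\to p_c^{3/2}/T_c^2\le\cM$.
At infinity $x\to M$.
It is therefore enough to show, for a constant $\Gamma\ge1$, that
\begin{equation}
\dot\cM_3\le0\qquad\text{whenever}\qquad\cM_3\ge\Gamma\cM\,.
\label{eq:goal}
\end{equation}
Indeed, this implies $\cM_3\le\Gamma\cM$ everywhere, and Eq.~\eqref{eq:M3} then gives $M\le\Gamma c_+\cM$.

We will choose $g$ such that $S^2g\le\Gamma$.
At a point with $p>0$ we have $p^{3/4}\le\sqrt\cM\,T$ and $8\pi g^2r^4p\le y-x^2$. Consequently
\begin{equation}
\frac{8Sg^2r^2\hat p}{gr\hat T}=\frac{8Sg\,rp}{T}
\le8\sqrt{S^2g\,\cM}\left(\frac{y-x^2}{8\pi}\right)^{1/4}\le\chi
\qquad\text{if }\cM_3\ge\Gamma\cM\,.
\label{eq:key}
\end{equation}
At a point with $p\le0$ and $T\ge0$, the first two terms on the right of Eq.~\eqref{eq:master} are separately non-positive.
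Hence Eq.~\eqref{eq:goal} holds at every point where $T\ge0$ and $\delta\ge0$.

\subsubsection*{Negligible gradient}

If $K=0$, then $p=p_r\ge0$ and $T\ge0$ everywhere. We choose
\begin{equation}
g=S-Z\,,\qquad Z\equiv\sqrt{S^2-1}=\sqrt{\alpha^2+2\hat p}\,.
\end{equation}
Then $\dot g/g=-\dot S/Z=(\alpha^2-2\hat p)/Z\le\alpha$, so $\delta\ge0$.

The condition $S^2g\le1$ is equivalent to $S^2(S-1)-(S+1)\le0$.
This cubic is convex for $S\ge1$, and is negative at both $S=1$ and $S=41/23$.
By Eq.~\eqref{eq:Smax} we may take $\Gamma=1$, which proves the upper bound in Eq.~\eqref{eq:main}.

\subsubsection*{Finite gradient}

In general we choose $g=L^{-1/\lambda}$, where $L\equiv1+\lambda\alpha\ge S$.
Then $S^2g\le S^{2-1/\lambda}$, which by Eq.~\eqref{eq:Smax} is at most the constant $\Gamma$ in Eq.~\eqref{eq:gradient}.
Moreover, Eq.~\eqref{eq:alpha} gives
\begin{equation}
\delta=\alpha\left(1-\frac SL\right)+\frac{\hat T}{L}\ge\frac{\hat T}{L}\,.
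\end{equation}
All points with $T\ge0$ are thus covered.

It remains to treat $T<0$, as occurs inside a scalar wall.
Since $\eps+p\ge0$, we have $2\hat p\le\hat T$, and Eq.~\eqref{eq:master} implies
\begin{equation}
B\,\frac{\dot\cM_3}{\cM_3}\le\hat T\left[4Sg^2r^2-\chi gr-\frac BL\right].
\label{eq:wall}
\end{equation}
Using $x\chi\le4y/3$, $S-1\le3\alpha/4$, $B\le2y$ and $L\ge S$, we find
\begin{equation}
\chi gr=\frac{x\chi}{\alpha}\le(S+1)g^2r^2\,,\qquad
\frac BL\le\frac{2y}{S}\le2Sg^2r^2\,.
\end{equation}
The bracket in Eq.~\eqref{eq:wall} is therefore at least $(S-1)g^2r^2\ge0$, and $\dot\cM_3\le0$.
This completes the proof of Eq.~\eqref{eq:gradient}.

\section{Lower bounds in the negligible gradient limit}
\label{app:lower}

Throughout this appendix $K=0$ and $\eps(p)$ is non-decreasing.

\subsection{Lower bound from the central state}

Comparisons with uniform spheres are a classical tool \cite{Buchdahl:1959,Martin:2003}.
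We give the version needed here, in which the two stars share their central state.

Fix $p_c$, and let $\eps_c$ be the limit of $\eps(p)$ as $p\to p_c$ from below.
Let the subscript $u$ denote the uniform star with density $\eps_c$ and central pressure $p_c$.
With $w=p_c/\eps_c$, the interior Schwarzschild solution has $M_u/R_u=2w(1+2w)/(1+3w)^2$, and hence
\begin{equation}
M_u=\sqrt{\frac6\pi}\;\frac{(1+2w)^{3/2}}{1+3w}\;\frac{p_c^{3/2}}{(\eps_c+3p_c)^2}
\ge c_-\,\frac{p_c^{3/2}}{(\eps_c+3p_c)^2}\,.
\end{equation}
We show in three steps that $M\ge M_u$. The lower bound in Eq.~\eqref{eq:main} follows by taking the supremum over $p_c$.

First, $\eps\le\eps_c$ and $M(r)\le br^3$, with $b=4\pi\eps_c/3$.
For $r\le R_u$, the TOV equation gives
\begin{equation}
\frac{\dd p}{\dd r}\ge-\frac{(\eps_c+p)(b+4\pi p)\,r}{1-2br^2}
\end{equation}
inside the star, with equality for $p_u$.
Therefore $p\ge p_u$ on $[0,R_u]$, and the stellar radius satisfies $R\ge R_u$.

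Second, we regard $\alpha=(S^2-1-2\hat p)^{1/2}$ and $\beta=S-\alpha$ as functions of $(S,\hat p)$.
Then $r\,\dd S/\dd r=H(S,\hat p)\equiv(1-S^2+4\hat p)/\beta$, and
\begin{equation}
\frac{\partial H}{\partial\hat p}=\frac{4\alpha\beta-2\hat p+\alpha^2}{\alpha\beta^2}>0\,,\qquad
\frac{\partial H}{\partial S}=\frac{2\hat p-\alpha^2-2\alpha S}{\alpha\beta}<0\,.
\end{equation}
Both signs follow from $\hat p\le\alpha\beta$, which is equivalent to $\beta\le1$.
This condition is preserved when $\hat p$ is lowered or $S$ is raised, because both changes reduce $\beta$.
At any radius where $S<S_u$, we thus have $H(S,\hat p)\ge H(S,\hat p_u)\ge H(S_u,\hat p_u)$.
The difference $S-S_u$ vanishes at the center and cannot decrease while negative, so $S\ge S_u$ on $[0,R_u]$.

Third, consider $q=rZ(S-Z)=\frac r2\left[1-(S-Z)^2\right]$, with $Z=\sqrt{S^2-1}\ge\alpha$.
It increases with $S$ at fixed $r$, and equals $M(r)$ where $p=0$.
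It is also non-decreasing outwards, since $\dot S\ge-Z^2$ gives
\begin{equation}
\frac{\dot q}{q}=\beta+\dot S\,\frac{S-Z}{Z^2}\ge Z-\alpha\ge0\,.
\end{equation}
Hence $M=q(R)\ge q(R_u)\ge q_u(R_u)=M_u$.

\subsection{Optimality of the constants}
\label{app:optimal}

For $c_+$, take $p=k\eps^{4/3}$ up to the point where $\dd p/\dd\eps=1/3$, and continue with that slope.
This EOS is causal and has $\cM=k^{3/2}$.
As the central density tends to zero, the rescaled TOV equations reduce to the $n=3$ Lane--Emden equation, and $M\to c_+k^{3/2}$.

For $c_-$, take $\eps=\eps_0+p$ for $p<p_1$ and $\eps=\eps_1+p$ for $p>p_1$, with $\eps_1>\eps_0$.
The dense core, if present, lies outside its Schwarzschild radius.
Its radius is therefore $r_1<(3/8\pi\eps_1)^{1/2}$, and its mass is below $r_1/2$.
Outside the core, $-\dd p/\dd r\ge\frac{4\pi}{3}\eps_0^2r$. Every star thus obeys
\begin{equation}
R^2\le r_1^2+\frac{3p_1}{2\pi\eps_0^2}\,,\qquad
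M\le\frac{r_1}{2}+\frac{4\pi}{3}(\eps_0+p_1)R^3\,.
\end{equation}
As $\eps_1\to\infty$, the bound on $M$ tends to $c_-(1+p_1/\eps_0)\,p_1^{3/2}/\eps_0^2$, while $\cM\ge p_1^{3/2}/(\eps_0+4p_1)^2$.
Letting $p_1/\eps_0\to0$ gives $\Mmax/\cM\to c_-$.

\subsection{Lower bound from the ground-state energy}
\label{app:redshift}

Let $a=rN$, and let $x=a\alpha$ be the enclosed Komar mass.
From Eqs.~\eqref{eq:alpha} and \eqref{eq:pr},
\begin{equation}
\dot a=Sa\,,\qquad \dot x=a\hat T\ge0\,,\qquad
\left(\frac{p}{N^2}\right)^{\displaystyle\cdot}=-\frac{\alpha T}{N^2}=-\frac{x\dot x}{4\pi a^4}\,.
\end{equation}
Thus $x$ increases from $0$ to $M$.
Integrating over all radii and using $S\ge1$, we obtain
\begin{equation}
\frac{4\pi p_c}{N_c^2}=\int\frac{x\,\dd x}{a^4}\,,\qquad
\ln\frac1{N_c}=\int\frac{x\,\dd a}{Sa^2}\le\int\frac{x\,\dd a}{a^2}=\int\frac{\dd x}{a}\,.
\end{equation}
The boundary term $x/a=\alpha$ vanishes at both ends.

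H\"older's inequality gives
\begin{equation}
\int\frac{\dd x}{a}\le\left(\int\frac{x\,\dd x}{a^4}\right)^{1/4}\left(\int_0^M\frac{\dd x}{x^{1/3}}\right)^{3/4},
\end{equation}
and therefore
\begin{equation}
M\ge\left(\frac23\right)^{3/2}\frac{N_c\ln^2N_c}{\sqrt{4\pi p_c}}\,.
\label{eq:holder}
\end{equation}

The product $\mu N$ is constant in the star, and $\mu=\mu_0$ at the surface. Hence $N_c=(\mu_0/\mu_c)\sqrt{1-2M/R}$.
Since the density decreases outwards, Buchdahl's bound $2M/R\le8/9$ applies \cite{Buchdahl:1959}.
Choosing $\mu_c=e^{2/3}\mu_0$, we get $e^{-2}<N_c<e^{-2/3}$.

The function $N\ln^2N$ decreases on $[e^{-2},1]$, so $N_c\ln^2N_c\ge\frac49e^{-2/3}$.
Also, $V\ge0$ gives $p_c\le\kappa_\mu e^{8/3}\mu_0^4$.
Inserting both in Eq.~\eqref{eq:holder} yields the lower bound in Eq.~\eqref{eq:law}.

\section{The scale $\cM$ for a free Fermi gas}
\label{app:fermi}

Consider a local state with $p>0$ and Fermi momentum $k$, so that $k^2=\mu^2-m_*^2$ and $\rho=k^3/3\pi^2$.
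Let $\mu_1=\max(\mu_0,|m_*|)<\mu$.
Then $p(\mu_1,\phi)\le0$, and hence $p\le p_\psi(\mu,\phi)-p_\psi(\mu_1,\phi)$.
We use units with $\mu_1=1$, and set $\mu=1+\eta$ and $t=(\mu^2-1)/k^2\in(0,1]$.

Integrating $\partial p_\psi/\partial\mu=\rho$ gives
\begin{equation}
\frac p\rho\le\int_1^\mu\left(1-\frac{\mu^2-\nu^2}{k^2}\right)^{3/2}\dd\nu
=\frac{k^2}{2}\int_0^t\frac{(1-t')^{3/2}}{\sqrt{\mu^2-k^2t'}}\,\dd t'\le h\eta\,,
\end{equation}
where $h=\frac{2}{5t}\left[1-(1-t)^{5/2}\right]$ is the mean of $(1-t')^{3/2}$ on $[0,t]$.
The last step is Chebyshev's integral inequality for the product of a decreasing and an increasing function.

Since $p^{3/2}/(\mu\rho+2p)^2$ increases with $p$ in this range,
\begin{equation}
\frac{p^{3/2}}{(\eps+3p)^2}\le
\sqrt3\,\pi\,\frac{(h^2t\,\eta/2)^{3/4}}{\left[(1+\eta/2)^{3/8}\,\big(1+(1+2h)\eta\big)\right]^2}\,.
\end{equation}
We have $(1+\eta/2)^{3/8}\ge1+\frac{3\eta/16}{1+\eta/2}$, so the square bracket is at least $1+d\eta$, with $d=\frac{19}{16}+2h$.
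The resulting expression is largest at $d\eta=3/5$, which gives
\begin{equation}
\frac{p^{3/2}}{(\eps+3p)^2}\le\frac{25\sqrt3\,\pi}{64}\left(\frac{3h^2t}{10d}\right)^{3/4}.
\label{eq:fermistep}
\end{equation}

To bound the last factor, put $v=1-(1-t)^{5/2}\in(0,1]$. Then
\begin{equation}
\frac{h^2t}{d}=\frac{4v^2}{25E}\,,\qquad E\equiv\frac{19}{16}\,t+\frac45\,v\,.
\end{equation}
The function $t(v)=1-(1-v)^{2/5}$ is convex and lies above its tangents.
The tangent at $v=0$ gives $E\ge1.275\,v$, which exceeds $1.72\,v^2$ for $v\le0.74$.
The tangent at $1-v=(3/5)^5$ is $t\ge0.784-\frac{50}{27}(1-v)$, and gives $E\ge2.999\,v-1.269$.
This linear function exceeds $1.72\,v^2$ at $v=0.74$ and at $v=1$, and hence in between.

Therefore $E\ge1.72\,v^2$ and $h^2t/d\le4/43$.
Restoring units in Eq.~\eqref{eq:fermistep} and using $\mu_1\ge\mu_0$, we conclude that
\begin{equation}
\cM\le\frac{25\sqrt3\,\pi}{64}\left(\frac{6}{215}\right)^{3/4}\frac{\mpl^3}{\mu_0^2}<0.1452\,\frac{\mpl^3}{\mu_0^2}\,.
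\end{equation}

\end{document}
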